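\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{Goldbach numbers in intervals of length $\log^2x$ and $\frac18\log^2x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann hypothesis, we show that $(x,x+\log^2x]$ contains a sum of two odd primes for every $x\ge5$. The previous admissible length, due to Chirre and Hagen, was $123\log^2x$. For large $x$ we reduce the length to $\frac18\log^2x$, and we show that a positive proportion of the even integers in such an interval are sums of two primes.
\end{abstract}
\maketitle

\section{Introduction}

Goldbach's conjecture predicts that each even integer from $6$ onwards is a \emph{Goldbach number}, that is, a sum of two odd primes. One way to measure progress on it is to bound the gaps between Goldbach numbers.

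Under the Riemann hypothesis (RH), Linnik \cite{Li} showed that the gaps near $x$ are $O(\log^{3+\varepsilon}x)$. K\'atai \cite{Ka} and Montgomery--Vaughan \cite{MV75} lowered this to $O(\log^2x)$, a bound that follows from Selberg's mean square estimate for primes in short intervals \cite{Se}. Cully-Hugill and Dudek \cite{CD} proved that $(x,x+C\log^2x]$ contains a Goldbach number for all $x\ge2$ with $C=9696$, and Chirre and Hagen \cite{CH} reached $C=123$. Very recently, Pintz \cite{Pi} showed that at least $2.8\%$ of the even integers in this interval are Goldbach numbers when $C$ and $x$ are large. A proof of RH was announced in November 2026 (see the account in \cite{Ba}). We use only the statement of RH, and we keep it as a hypothesis.

Our first result replaces $123$ by $1$.

\begin{theorem}\label{T1}
Assume RH. For every $x\ge5$, the interval $(x,x+\log^2x]$ contains a Goldbach number.
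\end{theorem}

Since the least Goldbach number is $6$, it follows that the best possible constant in the range $x\ge2$ of \cite{CD,CH} is $C=4/\log^22=8.32\ldots$, the extremal case being $x=2$. For large $x$ a different argument goes further. Put
\begin{equation}\label{defb}
b=2\int_0^{1/2}\!\sqrt{u\big(\tfrac12+3u\big)}\dd u=\frac7{12}-\frac{\sqrt3}{72}\log(2+\sqrt3)=0.5516\ldots,\qquad c_0=\frac{4b^2}{\pi^2}=0.1233\ldots.
\end{equation}

\begin{theorem}\label{T2}
Assume RH and fix $c>c_0$, for instance $c=\frac18$. For all sufficiently large $x$, the interval $(x,x+c\log^2x]$ contains $\gg_c\log^2x$ Goldbach numbers.
\end{theorem}

The proof of Theorem \ref{T1} also lets us raise Pintz's proportion, by a refinement of his counting argument.

\begin{theorem}\label{T3}
Assume RH and fix $C\ge10^6$. For all sufficiently large $x$, at least one seventh of the even integers in $(x,x+C\log^2x]$ are Goldbach numbers.
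\end{theorem}

For Theorem \ref{T1} we bound a Selberg integral by a double sum over zeros, as is done in \cite{SV,CH}. The saving comes from averaging over many dyadic scales at once, with a positive definite weight. This costs asymptotically no more than one scale does, and it matches the pairing of $(y,ye^\delta]$ with $(x-y,(x-y)e^\delta]$.

For Theorem \ref{T2} we take one prime of size about $\sqrt x$; unbalanced summands were already used for the unconditional result in \cite{MV75}. An upper bound sieve shows that a shortage of Goldbach numbers forces many intervals near $\sqrt x$ to be almost free of primes. We detect these intervals with semicircular test functions. This leads to the mean square of a Dirichlet polynomial over primes that is slightly too long for the mean value theorem. We estimate it by a weighted form of Vaughan's decomposition \cite{Va}, which produces the constant $b$. Bounds for related logarithmic averages, obtained through pair correlation, can be found in \cite{CCCM}. We do not reach intervals of length $o(\log^2x)$; see the remark ending Section \ref{S6}.

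Section \ref{S2} collects estimates for sums over zeros. The two mean value bounds are proved in Sections \ref{S3} and \ref{S4}. Theorems \ref{T1} and \ref{T3} are deduced in Section \ref{S5}, and Theorem \ref{T2} in Section \ref{S6}. The sieve estimates that we need are in Appendix \ref{SA}.

\section{Lemmas on the zeros of the zeta-function}\label{S2}

We assume RH from now on. The letter $\gamma$ runs over the ordinates of the non-trivial zeros $\rho$, of both signs and with multiplicity, so $|\gamma|>14$. We write $\widehat g(t)=\int_\R g(u)e^{itu}\dd u$.

We use the explicit formula in two forms \cite[Chapter 12]{MV}. First, for non-integral $y>1$,
\begin{equation}\label{EF}
\psi(y)=y-\sum_\rho\frac{y^\rho}\rho-\log2\pi-\frac12\log(1-y^{-2}),
\end{equation}
where the symmetric partial sums converge boundedly on compact subsets of $(1,\infty)$. Second, let $g$ be even, Lipschitz and compactly supported, with $g'$ of bounded variation. Then for real $t$,
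\begin{equation}\label{GW}
\sum_\gamma\widehat g(\gamma-t)=2\int_\R g(u)\cosh\Big(\frac u2\Big)e^{-itu}\dd u+\frac1{2\pi}\int_\R\widehat g(r-t)\Psi(r)\dd r-2\sum_n\frac{\Lambda(n)}{\sqrt n}g(\log n)\cos(t\log n).
\end{equation}
Here, by \cite[Lemma 2.3]{Ch},
\begin{equation}\label{Psi}
\Psi(r):=\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{ir}2\Big)-\log\pi\le\frac12\log\frac{r^2+1/4}{4\pi^2}.
\end{equation}

Let $0<\delta\le e^{-33}$ and $\ell=\log(1/\delta)$. Define
\[
a(t)=\frac1\delta\int_0^\delta e^{itu}\dd u,\qquad Z(u)=\sum_\gamma a(\gamma)e^{i\gamma u}\quad(u>0),\qquad f(y)=\frac1{\delta\sqrt y}\sum_{y<n\le ye^\delta}\frac{\Lambda(n)}{\sqrt n}.
\]
Then $|a(t)|\le\min\{1,2/(\delta|t|)\}$ and $Z$ is real. Partial summation in \eqref{EF} gives, for almost all $y>1$,
\begin{equation}\label{fZ}
f(y)=f_0(y)-\frac{Z(\log y)}{\sqrt y},\qquad f_0(y)=\frac1{\delta\sqrt y}\int_y^{ye^\delta}\Big(1-\frac1{v^3-v}\Big)\frac{\mathrm dv}{\sqrt v}.
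\end{equation}
For $y\ge3/2$ we have $f_0(y)\ge(1+\delta/4)(1-1/(y^3-y))>0$. In particular $f_0(y)\ge1$ when $y^3\ge6/\delta$.

\begin{lemma}\label{zeros}
The following estimates hold.
\begin{enumerate}
\item $\sum_\gamma|a(\gamma)|/|\gamma|\le8\delta^{-1/4}$.
\item $\sum_\gamma|a(\gamma)|^2\log(|\gamma|/6)\le(\ell^2+0.8\ell)/\delta$.
\item $-\sum_\gamma|a(\gamma)|^2\cos(\gamma\log n)\le\Lambda(n)/(\delta\sqrt n)$ for all integers $2\le n\le1/(2\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\ge1$ there are at most $(T\log T)/2\pi$ zeros with $0<\gamma\le T$; this is a weak form of \cite[Theorem 19]{Ro}. Hence
\begin{equation}\label{tail}
\sum_{|\gamma|>T_0}|\gamma|^{-\sigma}\le\frac\sigma\pi\int_{T_0}^\infty\frac{\log T}{T^\sigma}\dd T\qquad(\sigma>1,\ T_0\ge1).
\end{equation}
Since $|a(t)|\le(2/\delta|t|)^{1/4}$, the case $\sigma=5/4$, $T_0=1$ bounds the sum in (1) by $(20/\pi)(2/\delta)^{1/4}<8\delta^{-1/4}$.

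For (2), apply \eqref{GW} with $t=0$ and $g(u)=\delta^{-1}\max\{1-|u|/\delta,0\}$. Then $\widehat g=|a|^2$ and the sum over $n$ vanishes. By \eqref{Psi} we have $\Psi(r)\le\ell+\log^+(\delta|r|/6)$, so
\[
\sum_\gamma|a(\gamma)|^2\le3+\frac\ell\delta+\frac4{\pi\delta}\int_6^\infty\frac{\log(z/6)}{z^2}\dd z=3+\frac{\ell+2/(3\pi)}\delta\le\frac{\ell+0.25}\delta.
\]
Next, use $\log z\le2\sqrt z/e$ and \eqref{tail} with $\sigma=3/2$, $T_0=6/\delta$. This gives
\[
\sum_\gamma|a(\gamma)|^2\log^+\frac{\delta|\gamma|}6\le\frac8{e\delta^2\sqrt{T_0}}\sum_{|\gamma|>T_0}|\gamma|^{-3/2}\le\frac{4(\ell+\log6+2)}{\pi e\delta}\le\frac{0.47\ell+1.8}\delta.
\]
As $\log(|\gamma|/6)\le\ell+\log^+(\delta|\gamma|/6)$ and $\ell\ge33$, we obtain (2).

The left side of (3) equals $-\delta^{-1}\int_{\log n-\delta}^{\log n}Z(u)\dd u$. On this range \eqref{fZ} gives $-Z(u)\le e^{u/2}f(e^u)=\Lambda(n)/(\delta\sqrt n)$, because $n$ is the only integer in $(ne^{-\delta},ne^\delta)$.
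\end{proof}

\begin{lemma}\label{point}
Fix a smooth function $g_0$ supported in $[-2,2]$. Let $V\ge1$, $v\ge2V+1$ and $g(u)=g_0((u-v)/V)$. Then for real $t$,
\[
\sum_n\frac{\Lambda(n)g(\log n)}{n^{1/2+it}}=\int_\R g(u)e^{(1/2-it)u}\dd u+O\big(V\log(|t|+2)\big),
\]
and the integral is $O(e^{v/2+V}/(1+t^2))$.
\end{lemma}

\begin{proof}
By \eqref{EF}, the sum minus the integral is $-\sum_\gamma\widehat g(\gamma-t)+O(1)$. We have $\widehat g(r)\ll V/(1+r^2)$, and there are $O(\log(|r|+2))$ ordinates in $[r,r+1]$. This proves the first claim. The second follows on integrating by parts twice.
\end{proof}

\section{An explicit bound for a weighted Selberg integral}\label{S3}

Let $x\ge10^{18}$ and $A=\sqrt{2\log x}$, so that $9\le A\le\frac14\log x$. Put $\phi(u)=\sqrt{2/A}\cos(\pi u/A)$ for $|u|\le A/2$, and $\phi(u)=0$ otherwise. The function $G=\phi*\phi$ is the classical Bohman window. It is even, non-negative, supported in $[-A,A]$ and decreasing on $[0,A]$, with $G(0)=1$. Moreover, $\widehat G/2\pi$ is an even probability density with second moment $\|\phi'\|_2^2=\pi^2/A^2$. In particular,
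\begin{equation}\label{Glow}
G(u)\ge1-\frac{\pi^2u^2}{2A^2}.
\end{equation}
We define
\[
J(x,\delta)=\int G\big(u-\log(x/2)\big)Z(u)^2\dd u.
\]

\begin{theorem}\label{T4}
Assume RH. For $x\ge10^{18}$ and $x^{-1}\le\delta\le x^{-4/5}$ we have
\[
J(x,\delta)\le\frac{\log^2(1/\delta)+6\log x}\delta.
\]
\end{theorem}

\begin{proof}
Note that $33\le\ell\le\log x$ and $A\le\ell/3$. Expand the square, first for partial sums of $Z$. Since $\widehat G\ge0$ and $2|a(\gamma)a(\gamma')|\le|a(\gamma)|^2+|a(\gamma')|^2$, we get
\[
J(x,\delta)\le\sum_\gamma|a(\gamma)|^2\sum_{\gamma'}\widehat G(\gamma'-\gamma).
\]
We evaluate the inner sum by \eqref{GW}. The function $2G(u)\cosh(u/2)$ has total variation at most $8\cosh(A/2)-4\le4e^{A/2}$, so the first term is at most $4e^{A/2}/|\gamma|$. By \eqref{Psi} and Jensen's inequality, the second term is at most
\[
\frac12\log\frac{\gamma^2+1/4+\pi^2/A^2}{4\pi^2}\le\log\frac{|\gamma|}6.
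\]
We keep the third term and sum it over $\gamma$ first. The three parts of Lemma \ref{zeros} now give
\[
J(x,\delta)\le32e^{A/2}\delta^{-1/4}+\frac{\ell^2+0.8\ell}\delta+\frac2\delta\sum_{n\le e^A}\frac{\Lambda(n)^2}n.
\]
The first term is at most $32\delta^{-5/12}\le1/\delta$. Since $\psi(y)<1.04y$ by \cite[Theorem 12]{RS}, we have
\[
\sum_{n\le y}\frac{\Lambda(n)}n\le\frac{\log\lfloor y\rfloor!+\psi(y)}y\le\log y+1.04.
\]
Thus $\delta J(x,\delta)\le\ell^2+0.8\ell+1+2A(A+1.04)\le\ell^2+6\log x$.
\end{proof}

\section{A mean value bound for a long Dirichlet polynomial}\label{S4}

Let $X\to\infty$, $L=\log X$ and $V=L^{1/10}$. Fix a smooth even function $\eta_0\ge0$ supported in $[-1,1]$ with $\|\eta_0\|_2=1$. Put $\eta(u)=V^{-1/2}\eta_0(u/V)$ and $W=\eta*\eta$. Then $W$ is a fixed smooth function of $u/V$, supported in $[-2V,2V]$, and $0\le W\le W(0)=1$. Throughout this section $s=\frac12+it$ and $Xe^{-V}\le T\le Xe^V$. Set
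\[
D(t)=\sum_n\frac{\Lambda(n)}{n^s}W(\log n-L).
\]

\begin{theorem}\label{T5}
Assume RH. With $b$ as in \eqref{defb}, we have, uniformly for $Xe^{-V}\le T\le Xe^V$,
\[
\int_T^{2T}|D(t)|^2\dd t\le(b^2+o(1))\,TL^2.
\]
\end{theorem}

We shall often use the mean value theorem of \cite{MV74}: if the real numbers $\omega_j$ are $\Delta$-separated and $I$ is an interval, then
\begin{equation}\label{MVT}
\int_I\Big|\sum_jc_je^{i\omega_jt}\Big|^2\dd t=\big(|I|+O(1/\Delta)\big)\sum_j|c_j|^2.
\end{equation}

\subsection{Type I sums}

\begin{lemma}\label{typeI}
For $k\le K:=X^{1/2}e^{-2V}$, let $\xi_k$ be smooth and supported in $[L-2V,L+2V]$, with $\xi_k^{(j)}\ll_jL^2$ for all $j\ge0$. Suppose that the functions $Y_r=\sum_{r\mid k}\xi_k/k$ satisfy $|Y_r|+|Y_r'|\ll L/\varphi(r)$. Then
\[
\int_T^{2T}\Big|\sum_{k\le K}\sum_{l\ge1}\frac{\xi_k(\log kl)}{(kl)^s}\Big|^2\dd t\ll TVL^3.
\]
\end{lemma}

\begin{proof}
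For real $z$ we have $\widehat\xi_k(z)\ll_jL^3(1+|z|)^{-j}$. Fourier inversion and a shift of contour give
\[
\sum_l\frac{\xi_k(\log kl)}{(kl)^s}=\frac1{2\pi}\int_\R\widehat\xi_k(z)k^{-s-iz}\zeta(s+iz)\dd z+O(T^{-10}).
\]
Indeed, the pole has $\operatorname{Re}z=-t$, so its residue is negligible by repeated integration by parts. Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. Stirling's formula and the bound $\zeta(s)\ll t^{1/4}$ show that, for $|z|\le T^{1/10}$,
\[
\zeta(s+iz)=\chi(s)(t/2\pi)^{-iz}\zeta(1-s-iz)+O\big((1+z^2)T^{-3/4}\big).
\]
The range $|z|>T^{1/10}$ is negligible both before and after this substitution. Now move to $\operatorname{Im}z=1$, passing another negligible pole, and expand the Dirichlet series. We obtain
\[
\sum_l\frac{\xi_k(\log kl)}{(kl)^s}=\chi(s)\sum_{j\ge1}\frac{(j/k)^{it}}{\sqrt{jk}}\,\xi_k\Big(\log\frac{kt}{2\pi j}\Big)+O\big((kT)^{-1/2}\big).
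\]
Sum over $k$ and reduce $j/k$ to lowest terms. The double sum in the lemma becomes $\chi(s)F(t,\log t)+O(1)$, where $|\chi(s)|=1$ and
\[
F(t,w)=\sum_{r\le K}\sum_{(j,r)=1}\Big(\frac rj\Big)^{1/2}\Big(\frac jr\Big)^{it}Y_r\Big(w+\log\frac r{2\pi j}\Big).
\]
By Sobolev's inequality,
\[
|F(t,\log t)|^2\ll\int_{\log T}^{\log2T}\big(|F(t,w)|^2+|\partial_wF(t,w)|^2\big)\dd w.
\]
For fixed $w$ and $r$, the integers $j$ that occur satisfy $j\le re^{3V}$ and $\sum1/j\ll V$. The frequencies $\log(j/r)$ are therefore separated by at least $K^{-2}e^{-3V}\ge1/T$. By \eqref{MVT}, the integral over $t$ is $\ll TVL^2\sum_{r\le K}r/\varphi(r)^2\ll TVL^3$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}: the decomposition}

For $z\ge1$ put
\begin{equation}\label{lam}
\lambda_z(d)=\mu(d)\log^+(z/d),\qquad\Lambda_z(n)=\sum_{d\mid n}\lambda_z(d).
\end{equation}
Then $\Lambda_z(1)=\log z$, and $\Lambda_z(n)=\Lambda(n)$ for $1<n\le z$. Let
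\[
R=X^{1/2}e^{-6V},\qquad v_0=3V,\qquad v_1=\log R-V.
\]
For an arithmetic function $h$, write
\[
P_v[h]=\sum_{n\ge2}\frac{h(n)}{n^s}\eta(\log n-v),\qquad P_v=P_v[\Lambda].
\]
These sums vanish for $v\le-V$, and $P_v[\Lambda_R]=P_v$ for $v\le v_1$.

We have $\int\eta(\log m-v)\eta(\log n-L+v)\dd v=W(\log mn-L)$. Separating the value $\Lambda_R(1)$, we find that
\begin{align*}
E_0:=\sum_n\frac{(\Lambda*\Lambda_R)(n)}{n^s}W(\log n-L)&=D(t)\log R+\int_\R P_vP_{L-v}[\Lambda_R]\dd v\\
&=D(t)\log R+\int_{-V}^{L/2}\big(P_vP_{L-v}[\Lambda_R]+P_v[\Lambda_R]P_{L-v}\big)\dd v.
\end{align*}
With $\beta_v=\Lambda+\Lambda_R-2\Lambda_{Re^{-v}}$, this can be rearranged as
\begin{equation}\label{dec}
D(t)\log R=-M+E_1-E_2-E_3,
\end{equation}
where
\begin{gather*}
M=\int_{v_0}^{v_1}P_vP_{L-v}[\beta_v]\dd v,\qquad
E_1=E_0-\int_{-V}^{v_0}P_vP_{L-v}[\Lambda_R]\dd v-2\int_{v_0}^{v_1}P_vP_{L-v}[\Lambda_{Re^{-v}}]\dd v,\\
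E_2=\int_{-V}^{v_0}P_vP_{L-v}\dd v,\qquad
E_3=\int_{v_1}^{L/2}\big(P_vP_{L-v}[\Lambda_R]+P_v[\Lambda_R]P_{L-v}\big)\dd v.
\end{gather*}

We record the sizes of the coefficients. From $\sum_{n\le y}\Lambda(n)^2=y\log y+O(y)$ and partial summation,
\begin{equation}\label{n1}
\sum_n\frac{\Lambda(n)^2}n\eta(\log n-v)^2=v+O(V)\qquad(v\ge-V).
\end{equation}
Next let $v_0\le v\le v_1$ and $y\ge R$. On $1<n\le y$ we have $\beta_v=(\Lambda_y-\Lambda_R)+2(\Lambda_R-\Lambda_{Re^{-v}})$. Lemma \ref{Gr}(1) therefore gives $\sum_{n\le y}\beta_v(n)^2=y(\log(y/R)+4v+O(1))$, and so
\begin{equation}\label{n2}
\sum_n\frac{\beta_v(n)^2}n\eta(\log n-L+v)^2=\frac L2+3v+O(V).
\end{equation}

\subsection{The error terms}

We claim that Lemma \ref{typeI} applies to each of the three terms of $E_1$. Since $\Lambda*\Lambda_R=\lambda_R*\log$, for $E_0$ we take
\[
\xi_k(u)=\lambda_R(k)(u-\log k)W(u-L)=\Big((u-\log R)\lambda_R(k)+2\int_1^R\lambda_z(k)\frac{\mathrm dz}z\Big)W(u-L).
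\]
The hypothesis on $Y_r$ then follows from Lemma \ref{Gr}(2). For the other two terms we take
\[
\xi_k(u)=\sum_{md=k}\Lambda(m)\int\lambda_{z(v)}(d)\,\eta(\log m-v)\,\eta(u-\log m-L+v)\dd v,
\]
with $z(v)=R$ on $[-V,v_0]$, or $z(v)=Re^{-v}$ on $[v_0,v_1]$. In both cases $k\le Re^{4V}=K$ and $\xi_k^{(j)}\ll_jL^2$. The condition $r\mid md$ means that $r/(r,m)$ divides $d$. So Lemma \ref{Gr}(2) gives
\[
|Y_r|+|Y_r'|\ll\sum_{m\le X}\frac{\Lambda(m)}{m\,\varphi(r/(r,m))}\le\frac1{\varphi(r)}\sum_{m\le X}\frac{\Lambda(m)(r,m)}m\ll\frac{L+\log r}{\varphi(r)}.
\]
This proves the claim, and hence $\int_T^{2T}|E_1|^2\dd t\ll TVL^3$.

In $E_2$ we have $P_{L-v}\ll V^{1/2}L$ by Lemma \ref{point}, while $P_v$ has mean square $O(V)$ by \eqref{MVT} and \eqref{n1}. Thus $\int_T^{2T}|E_2|\dd t\ll TV^2L$.

In $E_3$ the range of $v$ has length $7V$. Each of the four polynomials has mean square $O(L)$, by \eqref{MVT} and Lemma \ref{Gr}(1). Thus $\int_T^{2T}|E_3|\dd t\ll TVL$.

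By Markov's inequality, outside a subset of $[T,2T]$ of measure $O(TV^3/L)$ we have
\begin{equation}\label{Es}
|E_1|+|E_2|+|E_3|\le L^2/V.
\end{equation}

\subsection{The main term}

Put $c_v=\sqrt{(L/2+3v)/v}$. By the Cauchy--Schwarz inequality $|M|^2\le Q_1Q_2$, where
\[
Q_1=\int_{v_0}^{v_1}c_v|P_v|^2\dd v,\qquad Q_2=\int_{v_0}^{v_1}c_v^{-1}\big|P_{L-v}[\beta_v]\big|^2\dd v.
\]
The polynomials in $Q_2$ have length at most $Xe^{-2V}=o(T)$. By \eqref{MVT} and \eqref{n2},
\begin{equation}\label{Q2}
\frac1T\int_T^{2T}Q_2\dd t\sim\int_0^{L/2}\sqrt{v(L/2+3v)}\dd v=\frac b2L^2.
\end{equation}

We now show that $Q_1$ is nearly constant. We have
\[
Q_1=\sum_{m,n\le R}\frac{\Lambda(m)\Lambda(n)}{\sqrt{mn}}\Big(\frac nm\Big)^{it}\kappa(m,n),\qquad\kappa(m,n)=\int_{v_0}^{v_1}c_v\,\eta(\log m-v)\eta(\log n-v)\dd v.
\]
Here $\kappa(m,n)\ll(L/\log m)^{1/2}$, and $\kappa(m,n)=0$ unless $|\log(m/n)|\le2V\le\log m$. By \eqref{n1}, the terms with $m=n$ contribute $(b/2+o(1))L^2$. Pairs of distinct powers of the same prime contribute $\ll L^{1/2}\sum_pp^{-3/2}\log^2p\ll L^{1/2}$.

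In the remaining terms $(m,n)=1$, so their frequencies are separated by at least $R^{-2}\ge1/T$. By \eqref{MVT}, their sum has mean square
\[
\ll\sum_{m,n\le R}\frac{\Lambda(m)^2\Lambda(n)^2}{mn}\kappa(m,n)^2\ll\sum_{m\le R}\frac{\Lambda(m)^2}m\cdot\frac L{\log m}\cdot V\log m\ll VL^3.
\]
This sum is therefore at most $L^2/V$ outside a set of measure $O(TV^3/L)$.

We conclude that there is a set $\mathcal B\subset[T,2T]$ of measure $O(TV^3/L)$, outside which \eqref{Es} holds and $Q_1\le(b/2+o(1))L^2$. Since $\log R\sim L/2$, we deduce from \eqref{dec} and \eqref{Q2} that
\[
\int_{[T,2T]\setminus\mathcal B}|D(t)|^2\dd t\le(b^2+o(1))TL^2.
\]
On $\mathcal B$ we have $D(t)\ll VL$ by Lemma \ref{point}. So $\mathcal B$ contributes $O(TV^5L)=O(TL^{3/2})$, and Theorem \ref{T5} follows. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T3}}\label{S5}

Let $x$ and $\delta$ be as in Theorem \ref{T4}. For $0<y<x$ put
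\[
w(y)=G\Big(\log\frac{2\min\{y,x-y\}}x\Big),\qquad\text{and let}\qquad I(x)=\int_0^xw(y)f(y)f(x-y)\dd y.
\]
We first show that
\begin{equation}\label{key}
I(x)\ge x\Big(1-\frac5{\log x}\Big)-32x^{3/4}-J(x,\delta).
\end{equation}

Write $E(y)=Z(\log y)/\sqrt y$. On the support of $w$ we have $y\ge x^{3/4}/2$, so $f(y)\ge\max\{1-E(y),0\}$ by \eqref{fZ}. For all real $\alpha,\beta$,
\[
\max\{1-\alpha,0\}\max\{1-\beta,0\}\ge1-\alpha-\beta-\tfrac12(\alpha^2+\beta^2).
\]
Indeed, the right side is at most $(1-\alpha)(1-\beta)$, and it is negative when $\alpha,\beta>1$. By the symmetry of $w$, it follows that
\[
I(x)\ge\int w\dd y-2\int wE\dd y-\int wE^2\dd y.
\]
By \eqref{Glow}, the first integral is $x\int_0^\infty G(u)e^{-u}\dd u\ge x(1-\pi^2/A^2)\ge x(1-5/\log x)$. As $w$ has total variation $2$, we have $|\int w(y)y^{\rho-1}\dd y|\le2\sqrt x/|\gamma|$. Lemma \ref{zeros}(1) then bounds the second integral by $16x^{3/4}$. Finally, $w(y)\le G(\log(2y/x))$, because $4y(x-y)\le x^2$ and $G(u)$ decreases with $|u|$. So the third integral is at most $J(x,\delta)$. This proves \eqref{key}.

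We shall use two further facts. The term of $f$ belonging to an integer $n$ has integral at most $\Lambda(n)$. Also, if $m$ occurs in $f(y)$ and $n$ occurs in $f(x-y)$, then $x<m+n\le xe^\delta$.

\subsection{Proof of Theorem \ref{T1}}

Goldbach's conjecture has been verified up to $4\cdot10^{18}$ in \cite{OHP}, and $\log^25>2$. We may therefore suppose that $x\ge10^{18}$.

Let $H=\log^2x$ and $e^\delta=1+H/x$. Then $H/(x+H)\le\delta\le H/x$, so Theorem \ref{T4} applies and $\log(1/\delta)\le\log x-7.4$. As $\log x>41.4$, we obtain
\[
J(x,\delta)\le\frac{x+H}H\big((\log x-7.4)^2+6\log x\big)\le(x+H)\Big(1-\frac{7.4}{\log x}\Big)\le x\Big(1-\frac7{\log x}\Big).
\]
By \eqref{key}, $I(x)\ge2x/\log x-32x^{3/4}$.

Suppose that $(x,x+H]$ contains no Goldbach number. Then in each pair $m,n$ contributing to $I(x)$, one member is not an odd prime. On the support of $w$,
\[
f(y)\le\Big(2+\frac1{\delta y}\Big)\log2x\le\Big(2+\frac{4x^{1/4}}H\Big)\log2x\le x^{1/4}.
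\]
Since $\psi(y)-\theta(y)<1.43\sqrt y$ by \cite[Theorem 13]{RS}, we get
\[
I(x)\le2x^{1/4}\big(\log2+\psi(2x)-\theta(2x)\big)\le6x^{3/4}.
\]
The two bounds for $I(x)$ imply $x^{1/4}\le19\log x$, which is false for $x\ge10^{18}$. \qed

\subsection{Proof of Theorem \ref{T3}}

Let $H=C\log^2x$ and $\delta=C^{-1/2}H/x$, and let $\mathcal G$ be the set of Goldbach numbers in $(x,x+H]$. By \eqref{key} and Theorem \ref{T4}, we have $I(x')\ge(1-C^{-1/2}-o(1))x$ for $x\le x'\le(x+H)e^{-\delta}$. Integrating over $x'$ gives
\[
\sum_{x<m+n\le x+H}\Lambda(m)\Lambda(n)\ge\big((1-C^{-1/2})^2-o(1)\big)xH\ge0.998\,xH.
\]
The terms in which $m$ or $n$ is not an odd prime contribute $o(xH)$. Wu \cite{Wu} proved that $\sum_{p+q=n}\log p\log q\le3.911\,\mathfrak S(n)n$ for large even $n$, with $\mathfrak S$ as in \eqref{sing}. Hence
\begin{equation}\label{low3}
\frac1H\sum_{n\in\mathcal G}\mathfrak S(n)\ge\frac{0.998}{3.911}-o(1)>0.2551.
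\end{equation}

Let $q_1$ and $q_2$ be the proportions of Goldbach numbers among the integers of $(x,x+H]$ congruent to $0$ and to $\pm2$ modulo $6$, respectively. On each of these two sets, apply the Cauchy--Schwarz inequality to the covariance of $\mathfrak s$ and the indicator function of $\mathcal G$. By Lemma \ref{ss}, the left side of \eqref{low3} is at most
\[
\frac12\sum_{i=1}^2\Big(q_i+\sqrt{0.023\,q_i(1-q_i)}\Big)+o(1)\le\frac{q_1+2q_2+0.08158}2+o(1).
\]
Here we bounded the two square roots by $0.07583$ and $q_2+0.00575$. If fewer than one seventh of the even integers were in $\mathcal G$, then $q_1+2q_2\le3/7+o(1)$. The last bound would then be at most $0.25508+o(1)$, contrary to \eqref{low3}. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Fix $c>0$, let $H=c\log^2x$, and let $\mathcal G$ be the set of Goldbach numbers in $(x,x+H]$. Suppose that $|\mathcal G|=o(H)$ along a sequence $x\to\infty$. We must show that $c\le c_0$. We use the notation of Section \ref{S4} with
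\[
X=x^{1/2}\log^3x,\qquad U=L^{1/20}.
\]
Thus $H\asymp L^2$, $U=o(V)$ and $\log L=o(U)$.

\subsection{Intervals with few primes}

Let $\mathcal A$ be the set of numbers $x-p$, with $p$ prime, that lie in $[X,Xe^U]$. RH gives $\theta(x)-\theta(x-y)=y+O(\sqrt x\log^2x)$, so
\begin{equation}\label{mass}
\sum_{\alpha\in\mathcal A}\frac1\alpha\sim\frac U{\log x}.
\end{equation}
If $\alpha=x-p\in\mathcal A$ and $q\in(\alpha,\alpha+H]$ is prime, then $p+q\in\mathcal G$. Uniformly in even $n$, the number of primes $q\le Y$ with $n-q$ prime is $\ll\mathfrak S(n)Y/\log^2Y$; see \cite[Theorem 3.12]{HR}. Summing over dyadic ranges, and treating higher prime powers trivially, we find that
\[
\sum_{\alpha\in\mathcal A}\frac{\psi(\alpha+H)-\psi(\alpha)}\alpha\ll\frac UL\sum_{n\in\mathcal G}\mathfrak S(n)+\frac H{\sqrt X}=o\Big(\frac{HU}L\Big).
\]
In the last step we used $\sum_{n\in\mathcal G}\mathfrak S(n)\ll(|\mathcal G|H)^{1/2}$, which follows from Lemma \ref{ss}. By Markov's inequality, we may discard part of $\mathcal A$ so that \eqref{mass} still holds and $\psi(\alpha+H)-\psi(\alpha)=o(H)$ uniformly for $\alpha\in\mathcal A$.

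Put $h=L^{3/2}$ and
\[
\Omega=\bigcup_{\alpha\in\mathcal A}(\alpha,\alpha+H),\qquad\Omega'=\bigcup_{\alpha\in\mathcal A}(\alpha,\alpha+h).
\]
A minimal subcover of $\Omega$ covers each point at most twice. Therefore
\begin{equation}\label{few}
\sum_{n\in\Omega}\frac{\Lambda(n)}n=o\Big(\int_\Omega\frac{\mathrm dy}y\Big)=o(U).
\end{equation}

We next show that $\Omega'$ is large. Fix $\varepsilon>0$ and take $\nu$ from Lemma \ref{sieve}. A point $y$ lies in at most $\sum_{x-y<n\le x-y+h}\nu(n)$ of the intervals $(\alpha,\alpha+h)$. Applying that lemma and the Cauchy--Schwarz inequality on each dyadic range of $y$, we get
\[
\frac{hU}{\log x}\sim\sum_{\alpha\in\mathcal A}\int_\alpha^{\alpha+h}\frac{\mathrm dy}y\le\frac{(4+\varepsilon)h}L\int_{\Omega'}\frac{\mathrm dy}y+O_\varepsilon\big(U\sqrt{h/L}\big).
\]
Since $h/L\to\infty$ and $\varepsilon$ is arbitrary,
\begin{equation}\label{Om}
\int_{\Omega'}\frac{\mathrm dy}y\ge\Big(\frac14-o(1)\Big)\frac{UL}{\log x}.
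\end{equation}

Cut each component of $\Omega$ that is longer than $8H$ into pieces of length between $4H$ and $8H$. Together with the uncut components, these form disjoint intervals $(y_j,y_j+g_j)$ with $H\le g_j\le8H$. Each of them meets $\Omega'$ in measure at most $g_j^2/(4(H-h))$. For a piece this is trivial, since $g_j\ge4H$. For an uncut component the measure is at most $g_j-(H-h)\le g_j^2/(4(H-h))$. Writing $\delta_j=\log(1+g_j/y_j)\sim g_j/y_j$, we deduce from \eqref{Om} that
\begin{equation}\label{Slow}
S:=\sum_jy_j\delta_j^2\ge(1-o(1))\frac{HUL}{\log x}.
\end{equation}
In particular $S\gg HU$.

\subsection{The test function}

Let $\sigma_j(u)=\sqrt{(u-\log y_j)(\log y_j+\delta_j-u)}$ on $[\log y_j,\log y_j+\delta_j]$, and let $\sigma_j=0$ elsewhere. Put $\Phi=\sum_j\sqrt{y_j}\,\sigma_j$.

In terms of the Bessel function $J_1$ we have $|\widehat\sigma_j(t)|=\pi\delta_j|J_1(\delta_jt/2)|/(2|t|)$. Hence $\widehat\Phi\in L^1(\R)$. Also, since $\int_0^\infty J_1(z)^2z^{-1}\dd z=\frac12$,
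\[
\int_\R\sigma_j\dd u=\frac\pi8\delta_j^2,\qquad\int_\R|t||\widehat\sigma_j(t)|^2\dd t=\frac{\pi^2}4\delta_j^2.
\]
Plancherel's theorem now gives
\begin{equation}\label{energy}
\int_\R|t||\widehat\Phi(t)|^2\dd t=\iint_{\R^2}\frac{(\Phi(u)-\Phi(v))^2}{(u-v)^2}\dd u\dd v\le\frac{\pi^2}4S.
\end{equation}
Indeed, the $\sigma_j$ are non-negative and live on disjoint intervals, so the cross terms in the double integral are non-positive.

We have $\Phi(\log y)\ll H/\sqrt y$, and $W(u-L)=1+o(1)$ on the support of $\Phi$. Using \eqref{few}, we obtain
\[
\int_\R\Phi(u)W(u-L)e^{u/2}\dd u\sim\frac\pi8S,\qquad\sum_n\frac{\Lambda(n)}{\sqrt n}\Phi(\log n)W(\log n-L)=o(HU).
\]
Let $D_0(t)=D(t)-\int W(u-L)e^{(1/2-it)u}\dd u$. Subtracting the last two formulas and using Fourier inversion, we arrive at
\begin{equation}\label{dual}
\Big(\frac\pi8-o(1)\Big)S\le\frac1{2\pi}\int_\R|\widehat\Phi(t)D_0(t)|\dd t.
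\end{equation}

\subsection{Conclusion}

Let $T_1=X/L^4$ and $T_2=Xe^U$. Lemma \ref{point} gives $D_0(t)\ll V\log(|t|+2)$. As $\|\Phi\|_2^2\ll H^2/X$, the range $|t|\le T_1$ contributes to \eqref{dual} at most
\[
O\big(H(T_1/X)^{1/2}VL\big)=o(H).
\]

For large $t$ we use the regularity of $\Phi$. Its total variation is $\sum_j\sqrt{y_j}\,\delta_j\ll\sqrt{T_2}$, and $|\Phi(u+\tau)-\Phi(u)|\ll\sqrt{H\tau}$ for $\tau>0$. Hence $\|\Phi(\cdot+\tau)-\Phi\|_2^2\ll\tau^{3/2}\sqrt{HT_2}$. Taking $\tau=1/T$ and applying Plancherel's theorem, we get
\[
\int_{T\le|t|\le2T}|\widehat\Phi(t)|^2\dd t\ll T^{-3/2}\sqrt{HT_2}.
\]
So this dyadic range contributes $O((HT_2/T)^{1/4}V\log T)$. The whole range $|t|\ge T_2$ therefore contributes $O(H^{1/4}VL)=o(H)$.

For $T_1\le|t|\le T_2$ we have $D_0(t)=D(t)+O(1)$. By Theorem \ref{T5},
\[
\int_{T_1}^{T_2}|D(t)|^2\frac{\mathrm dt}t\le\int_{T_1/2}^{T_2}\int_T^{2T}|D(t)|^2\dd t\,\frac{\mathrm dT}{T^2}\le(b^2+o(1))L^2U,
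\]
and the same holds for negative $t$. Applying the Cauchy--Schwarz inequality and \eqref{energy} in \eqref{dual}, we conclude that
\[
\Big(\frac\pi8-o(1)\Big)S\le\frac1{2\pi}\Big(\frac{\pi^2}4S\Big)^{1/2}\big(2b^2L^2U\big)^{1/2}.
\]
Thus $S\le(8b^2/\pi^2+o(1))L^2U$. Comparison with \eqref{Slow} yields
\[
H\le\Big(\frac{8b^2}{\pi^2}+o(1)\Big)L\log x.
\]
Since $L\sim\frac12\log x$, this gives $c\le c_0$. \qed

\medskip
\noindent\emph{Remark.} We needed $X>\sqrt x$ only for \eqref{mass}. Suppose that, for some fixed $0<\vartheta<\frac12$, one had $\theta(x)-\theta(x-y)\sim y$ uniformly for $x^\vartheta\le y\le x/2$. Then the choice $X=x^\vartheta$ would replace $c_0$ by $2\vartheta c_0$. If this held for every $\vartheta>0$, the gaps between Goldbach numbers would be $o(\log^2x)$. No such range is known to follow from RH.

\appendix
\section{Some sums from sieve theory}\label{SA}

\begin{lemma}\label{Gr}
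With the notation \eqref{lam}, the following estimates hold uniformly.
\begin{enumerate}
\item $\sum_{n\le y}\Lambda_{z_1}(n)\Lambda_{z_2}(n)=y\log z_1+O(y)$ for $1\le z_1\le z_2\le y$.
\item $\sum_{d:\,r\mid d}\lambda_z(d)/d\ll1/\varphi(r)$ for $z\ge1$ and $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the theorem of Graham \cite{Gr}. The sum in (2) equals
\[
\frac{\mu(r)}r\sum_{(k,r)=1}\frac{\mu(k)}k\log^+\frac z{rk}=\frac{\mu(r)}r\sum_{l\mid r^\infty}\frac1l\sum_k\frac{\mu(k)}k\log^+\frac z{rlk}.
\]
The innermost sum is bounded, by the prime number theorem with its classical error term, and $\sum_{l\mid r^\infty}1/l=r/\varphi(r)$.
\end{proof}

The next lemma follows Friedlander's approach to sifting almost all short intervals \cite{Fr}, with smooth Selberg weights as in \cite{Po}.

\begin{lemma}\label{sieve}
Fix $\varepsilon>0$, let $X$ be large and put $L=\log X$. There are a function $\nu:\mathbb Z\to[0,\infty)$ and a number $\nu_0\le(4+\varepsilon)/L$ with the following properties. We have $\nu(p)=1$ for all primes $p>X^{1/4}$. For every $h>0$ and every interval $I$ with $|I|\ge X$,
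\[
\int_I\Big|\sum_{y<n\le y+h}\nu(n)-\nu_0h\Big|^2\dd y\ll_\varepsilon\frac{|I|h}L.
\]
\end{lemma}

\begin{proof}
Let $B=X^{1/4}$. Fix a real $F\in C_c^\infty(\R)$ with $F(0)=1$, $F=0$ on $[1,\infty)$ and $\int_0^1(F')^2<1+\varepsilon/4$. Put
\[
\nu(n)=\Big(\sum_{d\mid n}\mu(d)F\Big(\frac{\log d}{\log B}\Big)\Big)^2=\sum_{k\mid n}\xi_k,\qquad Y_r=\sum_{r\mid k}\frac{\xi_k}k,\qquad\nu_0=Y_1.
\]
The coefficients $\xi_k$ are supported on squarefree $k\le B^2$. The standard evaluation $Y_1\sim(\log B)^{-1}\int_0^1(F')^2$ (see \cite[Lemma 4.1]{Po}) gives the bound for $\nu_0$.

Let $\kappa(\alpha)=\int_0^he^{2\pi i\alpha u}\dd u$. The number of multiples of $k$ in $(y,y+h]$ has Fourier series $k^{-1}\sum_j\kappa(j/k)e^{2\pi ijy/k}$. Its variance is $\{h/k\}(1-\{h/k\})\le h/k$, so $\sum_{j\ne0}|\kappa(j/k)|^2\le kh$. Grouping equal fractions, we have, in $L^2(I)$,
\[
\sum_{y<n\le y+h}\nu(n)-\nu_0h=\sum_{r\le B^2}Y_r\sum_{\substack{j\ne0\\(j,r)=1}}\kappa(j/r)e^{2\pi ijy/r}.
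\]
These fractions are $X^{-1}$-separated. By \eqref{MVT}, the integral in the lemma is $\ll|I|h\sum_rrY_r^2$.

It remains to show that $\sum_rrY_r^2\ll1/L$. Write $F(u)=\int\omega(\tau)e^{-(1+i\tau)u}\dd\tau$ with $\omega$ rapidly decreasing. Put
\[
z=\frac{1+i\tau}{\log B},\qquad z'=\frac{1+i\tau'}{\log B},\qquad e_p=(1-p^{-z})(1-p^{-z'}),\qquad g_p=e_p-1.
\]
For squarefree $r$,
\[
Y_r=\iint\omega(\tau)\omega(\tau')\prod_{p\mid r}\frac{g_p}p\prod_{p\nmid r}\Big(1+\frac{g_p}p\Big)\dd\tau\dd\tau'.
\]
Since $|g_p|\le3p^{-1/\log B}$, the primes $p>B^2$ contribute a bounded factor. By Minkowski's inequality,
\[
\Big(\sum_{r\le B^2}rY_r^2\Big)^{1/2}\ll\iint|\omega(\tau)\omega(\tau')|\prod_{p\le B^2}\Big(\Big|1+\frac{g_p}p\Big|^2+\frac{|g_p|^2}p\Big)^{1/2}\dd\tau\dd\tau'.
\]
Each bracket equals $1-1/p+O(|e_p|/p+1/p^2)$. Moreover $e_p\ll\min\{1,|z|\log p\}$, so $\sum_{p\le B^2}|e_p|/p\ll\log(2+|\tau|)$. The product is therefore $\ll(2+|\tau|)^{O(1)}L^{-1/2}$, which completes the proof.
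\end{proof}

Finally, for even $n$ we write the Goldbach singular series as
\begin{equation}\label{sing}
\mathfrak S(n)=\begin{cases}3\,\mathfrak s(n),&3\mid n,\\ \frac32\,\mathfrak s(n),&3\nmid n,\end{cases}\qquad\mathfrak s(n)=\prod_{p\ge5}\Big(1-\frac1{(p-1)^2}\Big)\prod_{\substack{p\mid n\\p\ge5}}\frac{p-1}{p-2}.
\end{equation}

\begin{lemma}\label{ss}
Let $x\to\infty$ and $H\asymp\log^2x$. On the integers of $(x,x+H]$ in any fixed even class modulo $6$, the function $\mathfrak s$ has mean $1+o(1)$ and mean square $\prod_{p\ge5}(1+(p-1)^{-3})+o(1)=1.0226\ldots+o(1)$.
\end{lemma}

\begin{proof}
Omitting the prime divisors $p>\log x$ of $n$ changes $\mathfrak s(n)$ by a factor $1+O(1/\log\log x)$. For $k=1,2$, the $k$th power of the truncated function is $\mathfrak s(2)^k\sum_{d\mid n}h_k(d)$. Here $h_k$ is multiplicative and supported on squarefree products of primes in $[5,\log x]$, with $h_k(p)=(\frac{p-1}{p-2})^k-1\ll1/p$. As $\sum_dh_k(d)\ll(\log\log x)^{O(1)}=o(H)$, the mean is
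\[
\mathfrak s(2)^k\prod_{5\le p\le\log x}\Big(1+\frac{h_k(p)}p\Big)+o(1).
\]
Multiplying out the Euler factors gives the stated values.
\end{proof}

\end{document}
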